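\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\pc}{\operatorname{pc}}
\newcommand{\eop}{\hspace*{\fill}$\blacksquare$}
\newcommand{\openeop}{\hspace*{\fill}$\square$}
\begin{document}

\title{\bf Toughness, Vertex Degrees and Cycles in Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Chv\'atal's conjecture that sufficiently tough graphs are hamiltonian has recently been proved. We show that its analogue for digraphs is false, for every notion of toughness obtained by scaling a necessary condition $f(D-S)\le|S|$ for hamiltonicity. For each $t$ there are arbitrarily large $t$-strong oriented graphs $D$ in which every $D-S$ can be covered by at most $\max\{1,|S|/t\}$ disjoint paths, and yet every cycle has length bounded in terms of $t$ alone. We also show that such toughness lowers the semidegree threshold $n/2$ for hamiltonicity by at most an additive constant, and we prove a corresponding result for all monotone degree sequence conditions.
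\end{abstract}

\section{Introduction}

Our digraphs are finite and have no loops or parallel arcs; undefined terms follow~\cite{BJG}. Cycles of length two are permitted, and a digraph without them is an \emph{oriented graph}. Paths and cycles in digraphs are directed, and one vertex counts as a path. A digraph $D$ is \emph{$t$-strong} if it has more than $t$ vertices and $D-S$ is strong whenever $|S|<t$. We write $A\Rightarrow B$ if every vertex of $A$ sends an arc to every other vertex of $B$. The \emph{path cover number} $\pc(D)$ is the least number of vertex-disjoint paths that cover $V(D)$.

The outdegrees and indegrees of a digraph of order $n$ are listed separately, as $d_1^+\le\dots\le d_n^+$ and $d_1^-\le\dots\le d_n^-$. The \emph{minimum semidegree} is $\delta^0=\min\{d_1^+,d_1^-\}$. In a sequence, $a^b$ stands for $b$ entries equal to $a$. One sequence \emph{majorizes} another if it is at least as large in every position.

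\medskip
An undirected graph $G$ is \emph{$t$-tough} if $G-S$ has at most $\max\{1,|S|/t\}$ components for every $S$. Hamiltonian graphs are $1$-tough, and in 1973 Chv\'atal~\cite{Ch73} conjectured that some fixed toughness is sufficient for hamiltonicity. Much of the work on this problem combined toughness with vertex degrees. Bauer, Broersma, van den Heuvel and Veldman~\cite{BBHV} showed that in a $t$-tough graph Dirac's bound $n/2$ can be replaced by $\delta>n/(t+1)-1$. Ho\`ang~\cite{Ho} and Shan and Tanyel~\cite{ST} relaxed Chv\'atal's degree sequence condition~\cite{Ch72} for tough graphs. Bauer, Broersma, van den Heuvel, Kahl and Schmeichel~\cite{BBHKS} studied best monotone degree conditions for toughness; see also~\cite{Survey}. In 2026 Segal and Verstraete~\cite{SV} found cycles of length $\Omega(n^{1/20})$ in all $15$-tough graphs, and soon afterwards the conjecture itself was settled.

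\begin{thm}[\cite{Proof}]\label{undirected}
Every $10^{29}$-tough graph on at least three vertices is hamiltonian.
\end{thm}

The other classical sufficient conditions for hamiltonicity have directed counterparts. For the Chv\'atal--Erd\H{o}s condition see~\cite{Linear,Indep}. For the conditions of Dirac and Chv\'atal we have the next two theorems, the second being an asymptotic form of a conjecture of Nash-Williams.

\begin{thm}[Ghouila-Houri~\cite{GH}]\label{gh}
A digraph of order $n\ge2$ with $\delta^0\ge n/2$ is hamiltonian.
\end{thm}

\begin{thm}[K\"uhn, Osthus and Treglown~\cite{KOT}]\label{kot}
Let $\eta>0$ and let $n$ be sufficiently large. A digraph of order $n$ is hamiltonian if for all $i<n/2$ the condition
\[ d_i^+\ge i+\eta n\quad\text{or}\quad d^-_{n-i-\eta n}\ge n-i \]
holds, together with the condition obtained by exchanging $+$ and $-$ in the superscripts.
\end{thm}

We ask whether Theorem~\ref{undirected} has a directed counterpart too, and if not, how far toughness allows Theorems~\ref{gh} and~\ref{kot} to be relaxed.

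\medskip
There are several ways to define toughness for digraphs so that hamiltonian digraphs are $1$-tough. In $D-S$ one may count the weak components, the initial strong components, the terminal strong components, or the largest number of vertices none of which can reach another. We use a notion that is stronger than all of these. For an integer $t\ge1$, call $D$ \emph{$t$-path-tough} if $D$ is $t$-strong and
\[ \pc(D-S)\le\max\{1,|S|/t\}\qquad\text{for every }S\subseteq V(D). \]
(Path-tough undirected graphs were studied in~\cite{DNS}.) Every hamiltonian digraph is $1$-path-tough. The following observation shows that no other way of measuring $D-S$ gives a stronger requirement.

\begin{thm}\label{max}
Let $f$ be a real function on digraphs such that $f(D-S)\le|S|$ whenever $D$ is hamiltonian and $\emptyset\ne S\subsetneq V(D)$. Then $f(H)\le\pc(H)$ for every nonempty digraph $H$.
\end{thm}

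\noindent\textbf{Proof of Theorem \ref{max}:} Add to $H$ a set $S$ of $\pc(H)$ new vertices, with $S\Rightarrow V(H)$ and $V(H)\Rightarrow S$. The new vertices link the paths of a minimum path cover into a Hamilton cycle. Hence $f(H)\le|S|=\pc(H)$.\eop

\medskip
So a $t$-path-tough digraph is $t$-tough with respect to every such $f$. If it is symmetric, then its underlying graph is $t$-tough, and Theorem~\ref{undirected} makes it hamiltonian once $t\ge10^{29}$.

We show that general digraphs behave quite differently. In Section~\ref{s3} we construct, for every $t$, arbitrarily large $t$-path-tough oriented graphs whose cycles have \emph{bounded} length. In Section~\ref{s4} we construct nonhamiltonian $t$-path-tough digraphs with $\delta^0\ge n/2-O_t(1)$. We also show there that the conditions of Theorem~\ref{kot} remain asymptotically best monotone among $t$-path-tough digraphs. Both constructions are assembled from one module, which is described in Section~\ref{s2}.

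The closest earlier work is that of Thomassen~\cite{Th}, who constructed digraphs of arbitrarily high strong connectivity having two vertices on no common cycle. We borrow from him the idea of letting planarity force two paths to meet, while additional arcs raise the connectivity. A family of $2$-strong digraphs with arbitrarily long paths and no cycle longer than four is displayed in~\cite{BHMSY}. Connectivity gives no control over path covers, and the new point here is that the obstruction is compatible with covering $D-S$ by very few paths for every $S$.

One variant is not covered by our results. Counting \emph{all} strong components of $D-S$ does not give a necessary condition for hamiltonicity, since a directed $n$-cycle minus a vertex has $n-1$ of them. Our examples are not tough in that sense, and we do not decide whether a large constant toughness of that kind forces a Hamilton cycle.

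\section{A Planar Module}\label{s2}

For the rest of the paper fix an integer $t\ge1$, and put
\[ k=10t,\qquad \lambda=4k+1,\qquad \ell=3k+3. \]
We define an oriented graph $M$, called the \emph{module}.

For $1\le j\le\ell$, let the \emph{level} $L_j$ consist of all words of length $j$ over the alphabet $\{0,1,\dots,\lambda\}$, arranged from left to right in lexicographic order. The vertex set of $M$ is $L_1\cup\dots\cup L_\ell$. Its size $\mu$ is less than $2(4k+2)^{3k+3}$. Let $u_j$ be the leftmost and $v_j$ the rightmost vertex of $L_j$. We use three sets of $k$ indices,
\[ J_1=\{2,\dots,k+1\},\quad J_2=\{k+2,\dots,2k+1\},\quad J_3=\{2k+2,\dots,3k+1\}, \]
and the following sets of vertices:
\begin{gather*}
T=L_1,\qquad B=L_\ell,\qquad R_i=\{v_j: j\in J_i\}\quad(i=1,2,3),\\
U_1=\{u_j:j\in J_1\},\qquad U_2=\{u_j:j\in J_2\cup J_3\}.
\end{gather*}
The arcs of $M$ are of three kinds.

\emph{Rows.} For $j\in J_2\cup J_3$, row $j$ is the path through $L_j$ from left to right, from $u_j$ to $v_j$. For $j\in J_1$, row $j$ is the path through $L_j$ from right to left, from $v_j$ to $u_j$.

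\emph{Tents.} Let $v\in L_j$ with $j<\ell$, and let $1\le a\le2k$. The $a$-th \emph{tent} with \emph{apex} $v$ is a path consisting of $v$, a left side and a right side. For $0\le i<\ell-j$, the two sides contain, respectively, the words
\[ v\cdot(2a-1)\cdot\underbrace{\lambda\cdots\lambda}_{i} \qquad\text{and}\qquad v\cdot(2a)\cdot\underbrace{0\cdots0}_{i}, \]
where the dots between factors denote concatenation. If $a$ is odd, the tent is \emph{rightward}: it starts in $B$, climbs the left side one level at a time to $v$, and descends the right side to $B$. If $a$ is even, the tent is \emph{leftward}: it climbs the right side and descends the left side.

\emph{Jumps.} Every vertex of $R_3$ sends an arc to every vertex of $B$. Every vertex of $B$ sends an arc to every vertex of $B$ on its left.

\medskip
Tents have the following properties.
\begin{itemize}
\item[(T1)] In each level below its apex, a tent has exactly two vertices, and they are consecutive in that level.
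\item[(T2)] Every vertex is a non-apex vertex of at most one tent.
\item[(T3)] If a tent with apex $v$ contains $w$, then $v$ is a prefix of $w$, and the tent contains every prefix of $w$ that is at least as long as $v$.
\end{itemize}
Properties (T1) and (T3) are immediate. For (T2), note that in each of the two displayed words the letter following $v$ is the last letter different from $0$ and $\lambda$. So the word determines both $v$ and $a$.

By (T2), no two tent arcs are opposite. A jump never joins consecutive levels, and $B$ contains no row. Thus $M$ is an oriented graph.

Draw $M$ in a rectangle, with the levels on horizontal lines, $T$ along the top, $B$ along the bottom, the $u_j$ on the left side and the $v_j$ on the right side. Draw row arcs and tent arcs as straight segments. These segments do not cross, since lexicographic order is preserved when a letter is appended. Order the vertices on the boundary of the rectangle clockwise, starting at $u_1$, and denote this linear order by $\prec$. Then
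\[ T\prec R_1\prec R_2\prec R_3\prec B\prec U_2\prec U_1. \]
Every jump $xy$ has $x,y\in R_3\cup B$ and $x\prec y$. By the Jordan curve theorem, two jump-free paths share a vertex if their ends are boundary vertices that alternate in the order $\prec$. Our first lemma shows that for certain pairs of paths the jumps make no difference.

\begin{lem}\label{cross}
The following hold in $M$.
\begin{itemize}
\item[(a)] Every path from $T\cup R_1$ to $B$ meets every path from $U_2$ to $R_2$.
\item[(b)] Every path from $T$ to $R_2$ meets every path from $R_1$ to $B\cup U_1$.
\end{itemize}
\end{lem}

\noindent\textbf{Proof of Lemma \ref{cross}:} Both parts rest on the following claim.

\medskip
\noindent\textbf{Claim.}\quad\textit{Let $x\prec w\prec z\prec y$ be boundary vertices with $x\in T\cup R_1$. Then a jump-free path $Q$ from $x$ to $z$ meets every path $P$ from $y$ to $w$.}

\noindent\textbf{Proof:} Suppose that $P$ and $Q$ are disjoint. Let $P'$ be a shortest subpath of $P$ that leads from a boundary vertex after $z$ to a boundary vertex strictly between $x$ and $z$. Suppose that $P'$ contains a jump $bb'$. Then $x\prec b\prec b'$ and $b\ne z$. If $b\prec z$, we could end $P'$ at $b$. If $z\prec b$, we could start $P'$ at $b'$. Either contradicts the choice of $P'$. So $P'$ is jump-free. Its ends alternate with those of $Q$, and hence $P'$ meets $Q$, a contradiction.\openeop

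\medskip
For (a), follow the first path up to its first vertex $z$ in $R_3\cup B$. This segment is jump-free, and $T\cup R_1\prec R_2\prec z\prec U_2$. The claim now applies.

For (b), let $Q$ be a path from $x\in T$ to $w\in R_2$. Suppose that $Q$ uses a jump, and let $zy$ be its first one. Then $x\prec w\prec z\prec y$, and the segments of $Q$ from $x$ to $z$ and from $y$ to $w$ contradict the claim. So $Q$ is jump-free. Now follow a path from $R_1$ to $B\cup U_1$ up to its first boundary vertex after $w$. This segment is jump-free, because the tail of every jump comes after $w$. Its ends alternate with $x$ and $w$, so it meets $Q$.\eop

\medskip
We turn to the paths that survive when vertices are deleted.

\begin{lem}\label{down}
$M$ contains $k$ disjoint paths from $T$ to $B$. It also contains $k$ disjoint paths from $R_1$ to $B$.
\end{lem}

\noindent\textbf{Proof:} For each $v\in T\cup R_1$, take the descending half of the first tent with apex $v$. No vertex of $T\cup R_1$ is a non-apex vertex of a tent, so these paths are disjoint by (T2). Finally, $|T|\ge|R_1|=k$.\eop

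\medskip
For $p\le q$, let $M[p,q]$ be the subdigraph of $M$ induced by $L_p\cup\dots\cup L_q$.

\begin{lem}\label{cover}
Let $S\subseteq V(M)$ and $1\le p\le q\le\ell$.
\begin{itemize}
\item[(a)] Suppose that $|S|<k$, that $q\in J_1\cup J_2\cup J_3$ and that $S\cap L_q=\emptyset$. Then $M[p,q]-S$ has a Hamilton path with the same first vertex and the same last vertex as row $q$.
\item[(b)] We have $\pc(M[p,\ell]-S)\le1+|S|/k$. If $|S|<k$, then $M[p,\ell]-S$ has a Hamilton path with both ends in $B$.
\end{itemize}
\end{lem}

\noindent\textbf{Proof of Lemma \ref{cover}:} In case (a), let $P$ be row $q$. In case (b), put $q=\ell$, and let $P$ be the path of jumps that visits $B\setminus S$ from right to left. (This path is empty if $B\subseteq S$.) Consider only tents that have the same direction as $P$, and truncate them at level $q$. Every vertex above level $q$ is the apex of $k$ such tents.

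Go through the vertices of $(L_p\cup\dots\cup L_{q-1})\setminus S$ level by level, starting with $L_p$. If the current vertex $v$ lies on a tent that has already been chosen, do nothing. Otherwise choose a tent with apex $v$ that avoids $S$. If there is no such tent, call $v$ \emph{lost}.

The chosen tents are disjoint. Indeed, suppose that the tent chosen at $v$ shares a vertex $w$ with a tent chosen earlier, at $v'$. Both $v$ and $v'$ are prefixes of $w$, and $v$ is at least as long as $v'$. By (T3), the earlier tent contains $v$. But then no tent would have been chosen at $v$.

By (T1), the ends of each chosen tent are joined by an arc of $P$, directed from the first vertex of the tent to its last. Replace each such arc by its tent. The resulting path has the same ends as $P$, and it contains all vertices of $M[p,q]-S$ that are not lost.

Each of the $k$ tents at a lost vertex has a non-apex vertex in $S$. By (T2), at most $|S|/k$ vertices are lost. In particular, none is lost if $|S|<k$. Both statements follow.\eop

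\medskip
Let $A$ and $Z$ be disjoint sets of new vertices, each of size at least $k+1$ and each inducing a transitive tournament. To \emph{place $M$ between $A$ and $Z$} means to add the arcs
\[ A\Rightarrow U_2,\qquad B\Rightarrow A,\qquad R_2\Rightarrow Z,\qquad Z\Rightarrow R_1. \]
This creates no cycle of length two.

\begin{lem}\label{place}
Let $M$ be placed between $A$ and $Z$, let $1\le p\le k+2$, and suppose that $S$ has fewer than $k$ vertices in $A\cup V(M)$. Then the digraph induced by $(A\cup L_p\cup\dots\cup L_\ell)\setminus S$ has a Hamilton path from a vertex of $A$ to a vertex of $R_2$.
\end{lem}

\noindent\textbf{Proof:} Choose $q\in J_2$ and $q'\in J_3$ such that $L_q$ and $L_{q'}$ avoid $S$, and choose $a\in A\setminus S$. Using Lemma~\ref{cover}, traverse the following in order:
\begin{enumerate}
\item the vertex $a$;
\item a Hamilton path of $M[q+1,q']-S$ from $u_{q'}\in U_2$ to $v_{q'}\in R_3$;
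\item a Hamilton path of $M[q'+1,\ell]-S$ with both ends in $B$;
\item a Hamilton path of the nonempty transitive tournament on $A\setminus(S\cup\{a\})$;
\item a Hamilton path of $M[p,q]-S$ from $u_q\in U_2$ to $v_q\in R_2$.
\end{enumerate}
Consecutive pieces are joined by arcs, since $A\Rightarrow U_2$, $R_3\Rightarrow B$ and $B\Rightarrow A$.\eop

\medskip
The last lemma of this section lets us verify toughness one piece at a time.

\begin{lem}\label{blocks}
Let $D$ be a $k$-strong digraph whose vertex set is partitioned into blocks $W_1,\dots,W_N$. Suppose that for every $S\subseteq V(D)$ the following hold, where $s_i=|S\cap W_i|$.
\begin{itemize}
\item[(i)] For every $i$ we have $\pc(D[W_i\setminus S])\le3+s_i/k$.
\item[(ii)] For the indices $i$ with $s_i<k$ there are Hamilton paths $P_i$ of $D[W_i\setminus S]$ such that, whenever $P_i$ and $P_{i+1}$ are both defined, the last vertex of $P_i$ sends an arc to the first vertex of $P_{i+1}$.
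\end{itemize}
Then $D$ is $t$-path-tough.
\end{lem}

\noindent\textbf{Proof:} Let $b$ be the number of blocks with $s_i\ge k$, so that $b\le|S|/k$. The other blocks form at most $b+1$ runs of consecutive blocks, and by (ii) each run is covered by one path. Together with (i), this gives
\[ \pc(D-S)\le(b+1)+3b+\frac{|S|}{k}\le1+\frac{5|S|}{k}=1+\frac{|S|}{2t}. \]
If $|S|<2t$, the integer $\pc(D-S)$ is therefore at most $1$. Otherwise it is at most $|S|/t$.\eop

\section{Tough Digraphs with No Long Cycles}\label{s3}

\begin{thm}\label{main}
For every integer $t\ge1$ there is a constant $c=c(t)$ such that, for every $n\ge c$, some $t$-path-tough oriented graph of order $n$ has no cycle of length greater than $c$.
\end{thm}

For $n>c$ these digraphs are nonhamiltonian. So, in view of Theorem~\ref{max}, Chv\'atal's conjecture fails for digraphs under each of the definitions listed before that theorem. The weaker conclusion of~\cite{SV} fails too, with any unbounded function of $n$ in place of $n^{1/20}$.

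The proof gives $c=2\mu+2k+2$, which is $2^{O(t\log t)}$ as $t\to\infty$. Hence for every large $n$ there is a nonhamiltonian $t$-path-tough oriented graph of order $n$ with $t=\Omega(\log n/\log\log n)$.

\medskip
\noindent\textbf{Proof of Theorem \ref{main}:} Let $n\ge c=2\mu+2k+2$, and put
\[ m=\Bigl\lfloor\frac{n-k-1}{\mu+k+1}\Bigr\rfloor\ge1. \]
Take disjoint transitive tournaments on sets $A_0,\dots,A_m$, where $|A_i|=k+1$ for $i<m$ and $|A_m|=n-m(\mu+k+1)$. Thus $k+1\le|A_m|<\mu+2k+2$. For $1\le i\le m$, place a new copy $M_i$ of the module between $A_{i-1}$ and $A_i$. The result is an oriented graph $D$ of order $n$.

\medskip
\noindent\textbf{Claim 1.}\quad\textit{$D$ is $k$-strong.}

\noindent\textbf{Proof:} Let $|S|<k$, and consider $M_i$. Some row with index in $J_2$ avoids $S$. Through this row, every vertex of $A_{i-1}\setminus S$ reaches every vertex of $A_i\setminus S$. By Lemma~\ref{down}, some path from $R_1$ to $B$ avoids $S$. Through this path, every vertex of $A_i\setminus S$ reaches every vertex of $A_{i-1}\setminus S$. All the sets $A_j\setminus S$ are nonempty, so they lie in a single strong component $K$ of $D-S$.

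Each vertex of $B\setminus S$ in $M_i$ sends arcs to $A_{i-1}$. It can also be reached from $A_{i-1}\setminus S$, by a row with index in $J_3$ that avoids $S$ followed by a jump. So $B\setminus S\subseteq K$.

Any other vertex $v$ of $M_i-S$ is the apex of $2k$ tents, which by (T2) have only $v$ in common. One of them avoids $S$. It is a path through $v$ with both ends in $B\setminus S$, and hence $v\in K$.\openeop

\medskip
\noindent\textbf{Claim 2.}\quad\textit{$D$ is $t$-path-tough.}

\noindent\textbf{Proof:} We apply Lemma~\ref{blocks} with $W_i=A_{i-1}\cup V(M_i)$ for $1\le i\le m$, and $W_{m+1}=A_m$. Condition (i) follows from Lemma~\ref{cover}(b), since a transitive tournament is covered by one path.

For (ii), let $s_i<k$. If $i\le m$, Lemma~\ref{place} with $p=1$ gives a path $P_i$ that starts in $A_{i-1}$ and ends in the set $R_2$ of $M_i$. For $P_{m+1}$, take the Hamilton path of $A_m\setminus S$. In either case $P_i$ starts in $A_{i-1}$, and for $i\le m$ its last vertex sends arcs to all of $A_i$.\openeop

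\medskip
\noindent\textbf{Claim 3.}\quad\textit{No cycle of $D$ meets two of the sets $A_0,\dots,A_m$.}

\noindent\textbf{Proof:} Suppose that a cycle meets $A_{i-1}$ and $A_j$, where $j\ge i$. Deleting $M_i$ separates these two sets in the underlying graph. So the cycle contains a path from $A_{i-1}$ to $A_i$ and a path from $A_i$ to $A_{i-1}$, whose interiors are disjoint and lie in $M_i$. The first interior is a path from $U_2$ to $R_2$, and the second is a path from $R_1$ to $B$. This contradicts Lemma~\ref{cross}(a).\openeop

\medskip
By Claim 3, every cycle is contained in the union of one set $A_i$ and the at most two modules attached to it. For $i<m$ this union has at most $2\mu+k+1$ vertices, and for $i=m$ it has fewer than $2\mu+2k+2$. So no cycle is longer than $c$.\eop

\section{Best Monotone Hamiltonian Theorems for\\ Tough Digraphs}\label{s4}

The digraphs of Section~\ref{s3} are sparse. We now show that toughness also fails to give a Hamilton cycle when the degrees are almost large enough to give one by themselves.

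\begin{thm}\label{dense}
For every integer $t\ge1$ there is an integer $h=h(t)$ with the following property. For all integers $x,y\ge h$ there is a nonhamiltonian $t$-path-tough digraph of order $n=x+y+h$ whose outdegree and indegree sequences majorize, respectively,
\[ x^{x+h}\,(n-1)^{y}\qquad\text{and}\qquad y^{y+h}\,(n-1)^{x}. \]
\end{thm}

Choosing $x$ and $y$ as equal as possible gives the following.

\begin{cor}\label{semi}
For every $n\ge3h$ there is a nonhamiltonian $t$-path-tough digraph of order $n$ with $\delta^0\ge\lfloor(n-h)/2\rfloor$.
\end{cor}

By Theorem~\ref{gh} and Corollary~\ref{semi}, the semidegree threshold for hamiltonicity of $t$-path-tough digraphs is $n/2-O_t(1)$ for every $t$. For $t$-tough graphs, in contrast, the minimum degree threshold is at most $n/(t+1)$~\cite{BBHV}.

\medskip
\noindent\textbf{Proof of Theorem \ref{dense}:} Put $m=2k+3$. Take disjoint transitive tournaments, each of order $k+1$, on sets $A_0,\dots,A_m$ and $Z_1,\dots,Z_m$. For $1\le i\le m$, place a new copy $M_i$ of the module between $A_{i-1}$ and $Z_i$. Then add the arcs
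\[ A_i\Rightarrow T\qquad\text{and}\qquad U_1\Rightarrow A_i, \]
where $T$ and $U_1$ are taken in $M_i$. Call the resulting digraph $H$, and let $h$ be its order. Write $N_i=V(M_i)\cup Z_i$.

Form $D$ from $H$ by adding sets $X$ and $Y$ of sizes $x$ and $y$, and all the arcs required by
\[ V(D)\Rightarrow X,\qquad Y\Rightarrow V(D),\qquad X\Rightarrow A_m,\qquad A_0\Rightarrow Y. \]
The vertices of $Y$ have outdegree $n-1$, and all other vertices have outdegree at least $x$. The vertices of $X$ have indegree $n-1$, and all other vertices have indegree at least $y$. So the degree sequences are as stated.

\medskip
\noindent\textbf{Claim 1.}\quad\textit{$D$ is $k$-strong.}

\noindent\textbf{Proof:} Let $|S|<k$. By Lemma~\ref{down}, each $M_i-S$ has a path from $T$ to $B$, and this path leads from $A_i\setminus S$ to $A_{i-1}\setminus S$. Hence $D-S$ has a path from $X$ to $Y$. Since $V(D)\Rightarrow X$ and $Y\Rightarrow V(D)$, it follows that $D-S$ is strong.\openeop

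\medskip
\noindent\textbf{Claim 2.}\quad\textit{$D$ is $t$-path-tough.}

\noindent\textbf{Proof:} We apply Lemma~\ref{blocks} to the sequence of blocks
\[ Y,\quad A_0\cup N_1,\quad\dots,\quad A_{m-1}\cup N_m,\quad A_m,\quad X. \]
Each block consists of at most one module and at most two sets that are covered by one path after any deletion. So (i) follows from Lemma~\ref{cover}(b).

For (ii), suppose that $S$ has fewer than $k$ vertices in $A_{i-1}\cup N_i$. Choose $q\in J_1$ such that the level $L_q$ of $M_i$ avoids $S$. Start with the path given by Lemma~\ref{place} for $p=q+1$, which leads from $A_{i-1}$ to $R_2$. Continue with the Hamilton path of $Z_i\setminus S$. Finish with a Hamilton path of $M_i[1,q]-S$ from $v_q\in R_1$ to $u_q\in U_1$, which exists by Lemma~\ref{cover}(a).

The path so obtained covers $(A_{i-1}\cup N_i)\setminus S$, starts in $A_{i-1}$, and ends at a vertex that sends arcs to all of $A_i$. In the blocks $Y$, $A_m$ and $X$ we may use any Hamilton paths of the undeleted vertices, because $Y\Rightarrow A_0$ and $A_m\Rightarrow X$.\openeop

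\medskip
It remains to show that $D$ is not hamiltonian. Suppose that $C$ is a Hamilton cycle.

\medskip
\noindent\textbf{Claim 3.}\quad\textit{For some $i$, every arc of $C$ with an end in $N_i$ is an arc of $H$.}

\noindent\textbf{Proof:} Every arc entering $Y$ from outside has its tail in $A_0$. So $C$ enters $Y$ at most $k+1$ times, and therefore leaves $Y$ at most $k+1$ times. Every arc leaving $X$ has its head in $A_m$, so in the same way $C$ enters $X$ at most $k+1$ times. An arc that has an end in some $N_i$ and is not in $H$ must leave $Y$ or enter $X$. Thus $C$ has at most $2k+2<m$ such arcs, and each has an end in only one $N_i$.\openeop

\medskip
Fix $i$ as in Claim 3, and call the maximal subpaths of $C$ inside $N_i$ \emph{segments}. A segment begins in $U_2$, if it is entered from $A_{i-1}$, or in $T$, if it is entered from $A_i$. It ends in $B$, if it is followed by a vertex of $A_{i-1}$, or in $U_1$, if it is followed by a vertex of $A_i$.

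\medskip
\noindent\textbf{Claim 4.}\quad\textit{A segment that begins in $T$ does not meet $Z_i$.}

\noindent\textbf{Proof:} Suppose it does. Its part before the first vertex of $Z_i$ is a path of $M_i$ from $T$ to $R_2$. Its part after the last vertex of $Z_i$ is a path of $M_i$ from $R_1$ to $B\cup U_1$. These two paths are disjoint, contrary to Lemma~\ref{cross}(b).\openeop

\medskip
The cycle $C$ contains a path from $X$ to $Y$ with no internal vertex in $X\cup Y$. The interior of this path is a path of $H$ from $A_m$ to $A_0$, so it passes from $A_i$ to $A_{i-1}$ through $N_i$. Hence some segment $Q$ leads from $T$ to $B$. By Claim 4, $Q$ is a path of $M_i$.

Some segment $P$ meets $Z_i$. By Claim 4 it begins in $U_2$, and so it is disjoint from $Q$. The part of $P$ before its first vertex of $Z_i$ is a path of $M_i$ from $U_2$ to $R_2$. By Lemma~\ref{cross}(a) this path meets $Q$, a contradiction.\eop

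\medskip
We finally put Theorem~\ref{dense} into the framework of~\cite{BBHKS}. Call a condition on the outdegree and indegree sequences of digraphs of order $n$ \emph{monotone} if it is preserved when both sequences are replaced by sequences that majorize them.

\begin{thm}\label{mono}
Let $h=h(t)$ be as in Theorem~\ref{dense}. Suppose that a monotone condition guarantees a Hamilton cycle in every $t$-path-tough digraph of order $n$. Then all degree sequences that meet this condition satisfy, for $h\le i\le n-2h$,
\begin{itemize}
\item[(i)] $d^+_{i+h}\ge i+1$ \ or \ $d^-_{n-i}\ge n-i-h+1$, \ and
\item[(ii)] $d^-_{i+h}\ge i+1$ \ or \ $d^+_{n-i}\ge n-i-h+1$.
\end{itemize}
\end{thm}

\noindent\textbf{Proof:} Suppose that a pair of sequences meets the condition but violates (i) for some $i$. Put $x=i$ and $y=n-i-h$. Then $x,y\ge h$, $d^+_{x+h}\le x$ and $d^-_{y+h}\le y$. So the two sequences are majorized by those of the digraph in Theorem~\ref{dense}. By monotonicity that digraph meets the condition, yet it is $t$-path-tough and not hamiltonian. This contradiction proves (i). Reversing all arcs preserves both path-toughness and hamiltonicity, and this gives (ii).\eop

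\medskip
The subscripts and bounds in these necessary conditions differ by at most $\eta n+h$ from those in the sufficient conditions of Theorem~\ref{kot}, which assumes no toughness. Thus for every fixed $t$, the best monotone hamiltonian theorem for $t$-path-tough digraphs is asymptotically the same as the one for all digraphs. For $t$-tough graphs with $t\ge10^{29}$, by Theorem~\ref{undirected}, no degree condition is needed at all.

\end{document}
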